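\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}
\newcommand{\pB}{\phi_B}
\newcommand{\E}{\mathbb{E}}
\newcommand{\qed}{\hfill$\square$}

\begin{document}
\title{Length Scale of Repulsive Gravity implied by Bekenstein-Hawking Entropy and Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Saida argued from statistical mechanics that gravity must become repulsive, presumably at the Planck length. The argument assumes a pair potential and does not derive the length. We consider bosons or fermions with a general many-body potential that is Newtonian for a distant pair. If at most $K$ particles interact at a time, we prove three results. First, a finite grand partition function forces repulsion. Second, the Bekenstein-Hawking bound on the number of states in a ball of radius $R$ forces repulsion among particles separated by at least a constant times $(R\ln R)^{1/3}$ Planck lengths, and this order is optimal. Third, positivity of the energy forces repulsion in arbitrarily dilute clusters, with the optimal compactness threshold $GM/Rc^2=2j(j+1)$, where $j=\lfloor (K-1)/2\rfloor$. For $K=\infty$ we find the exact growth rate of the many-body terms at which repulsion ceases to be necessary. The static Brill-Lindquist energy of general relativity meets all three requirements with no repulsion.
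\end{abstract}

\section{Introduction}

We ask whether black hole thermodynamics forces gravity to be repulsive, and at what distance. Saida~\cite{saida13,saida11} proposed that quantum gravity inherits the conditions under which ordinary matter has equilibrium states and obeys the Boltzmann formula. Applying Dobrushin's necessary condition to a two-particle potential, he concluded that \emph{gravity has a repulsive region}, and suggested that this region has Planck size.

We work in the same Hamiltonian setting, under two suppositions.
\begin{description}
\item[Supposition 1:] Gravitating particles interact through a many-body potential whose pair term is Newtonian at large distance.
\item[Supposition 2:] Statistical mechanics applies in at least one of the following senses. The grand partition function exists, or the Boltzmann entropy is bounded by the Bekenstein-Hawking entropy, or the energy per particle is bounded below.
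\end{description}
Three issues are left open by refs.~\cite{saida13,saida11}.
\begin{description}
\item[Issue 1 (Many-body forces):] Gravity is nonlinear, so it is not a sum of pair terms. Theorem~1 proves that repulsion is necessary for interactions of every finite order.
\item[Issue 2 (Length scale):] The existence of a partition function fixes no length, since a hard core of any diameter suffices. Theorems~2 and~3 derive optimal scales from the other two requirements. \emph{Both scales are unbounded in Planck units, so no repulsive core of fixed size meets these requirements by itself.}
\item[Issue 3 (Universality):] The conclusion might depend on the class of interactions. Theorem~4 gives a sharp boundary for its validity among interactions of infinite order.
\end{description}

Stability of pair potentials is a classical subject~\cite{dobrushin,ruelle,suto}, and so is the non-saturation of Newtonian forces~\cite{levy}. For many-body forces there are sufficient conditions for stability~\cite{tert}, collapse theorems for particular nuclear forces~\cite{gridnev}, and inequalities obtained by averaging over subclusters~\cite{kw}. Canfora and Vilasi~\cite{cv} asked which classical potentials the holographic bound permits. The length $R^{1/3}$ is familiar from holographic estimates of interparticle distance~\cite{ng}. We know of no earlier theorem that locates the repulsion.

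Several of our tools are borrowed. The combination of random subsets with Markov's inequality comes from the theory of Boolean functions~\cite{ns,tal}. The extremal polynomial of Sec.~\ref{sec:stab} goes back to Luk\'acs and Bernstein~\cite{szego}. Its analogue for entire functions is the solution of Tur\'an's problem for the ball~\cite{gorb,kr}.

\section{Conditions on the Quantum Gravitating Gas}
\label{sec:cond}

We use Planck units. Consider identical spinless bosons or fermions of mass $m>0$ in the ball $\Lambda_R$ of radius $R$. A configuration is a finite set $X=\{x_1,\dots,x_N\}\subset\mathbb{R}^3$, and $r_{il}=|x_i-x_l|$.
\begin{list}{}{}
\item[$\bullet$ Potential:] $\Phi(X)=\sum_{k\ge2}\Phi_k(X)$, where $\Phi_k(X)=\sum_{S\subset X,\,|S|=k}\phi(S)$. The function $\phi$ is Borel, may equal $+\infty$, and is locally bounded below away from collisions. The \emph{order} $K\le\infty$ is the supremum of those $k$ with $\Phi_k\not\equiv0$.
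\item[$\bullet$ Separation and Newtonian depth:] $s(X)=\min_{i\ne l}r_{il}$ and $D(X)=\max_i\sum_{l\ne i}m^2/r_{il}$.
\item[$\bullet$ Newtonian limit:] For each fixed $|S|$, $\phi(S)\to0$ uniformly as $s(S)\to\infty$. Also, $|x-y|\,\phi(\{x,y\})\to-m^2$ uniformly as $|x-y|\to\infty$. This is assumed throughout.
\item[$\bullet$ Repulsive energy:] $\Gamma(X)=\sup_{\lambda\ge1}[\Phi(X)-\Phi(\lambda X)]$. We call $X$ \emph{repulsive} if $\Gamma(X)>0$, that is, if expanding it releases energy. Letting $\lambda\to\infty$ gives $\Gamma(X)\ge\Phi(X)$.
\item[$\bullet$ Energy levels:] $E_\nu(R,N)$, $\nu\ge1$, are the min-max values of $H_N=-\sum_i\nabla_i^2/2m+\Phi$. They are taken over smooth (anti)symmetric functions of finite potential energy, with compact support in $\Lambda_R^N$ away from collisions.
\item[$\bullet$ Number of states:] $\Omega(R;U)$ is the number of pairs $(N,\nu)$ with $E_\nu(R,N)+Nm<U$.
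\end{list}
The three forms of Supposition~2 are the following.
\begin{description}
\item[Condition E (Equilibrium):] For every $R$ there are $\beta>0$ and $\mu$ such that
\[
\Xi=\sum_{N,\nu}\exp\{-\beta[E_\nu(R,N)+(m-\mu)N]\}<\infty .
\]
\item[Condition S (Entropy):] $\ln\Omega(R;R/2)\le\pi R^2$ for all sufficiently large $R$.
\item[Condition B (Stability):] There is $\pB>0$ such that $E_1(R,N)\ge-N\pB$ for all $R$ and $N$.
\end{description}
Condition~S says that the states of size $R$ which are lighter than the black hole of that size do not outnumber its $e^{S_{BH}}$ microstates~\cite{thooft}. Condition~B is implied by the pointwise Condition~B of ref.~\cite{saida13}. For $\pB=m$ it is positivity of the total energy.

The theorems that prove repulsion also hold for any smaller kinetic energy, such as $\sqrt{p^2+m^2}-m$. Indeed, each condition is preserved when the Hamiltonian is increased.

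\begin{description}
\item[Lemma 1 (Positive energy):] If $\Phi(X)\ge-m|X|$ for all $X$, then Conditions E, S and B hold.
\end{description}
\noindent\emph{Proof.} Condition~B is clear. The operator $H_N+Nm$ dominates the kinetic energy, and the Dirichlet heat kernel is dominated by the free one. Hence at $\mu=0$, for either statistics,
\[
\ln\Xi\le\sum_{l\ge1}\frac1l\,\mathrm{tr}\,e^{l\beta\nabla^2/2m}\le\zeta(5/2)\,|\Lambda_R|\Bigl(\frac{m}{2\pi\beta}\Bigr)^{3/2}.
\]
Taking $\beta=R^{4/5}$ gives $\ln\Omega(R;R/2)\le\beta R/2+\ln\Xi=O(R^{9/5})$. \qed

\medskip
All our proofs of repulsion use one family of trial states. Let $Z$ be a set of $n$ sites, surrounded by disjoint cubes. Put a normalized smooth wave packet in each cube. A packet of fixed shape in a cube of side $a$ has kinetic energy $\tau/(ma^2)$, with $\tau$ a constant.

For $Y\subset Z$, take the (anti)symmetrized product of the packets at the sites of $Y$. The supports are disjoint, so there are no exchange terms. The potential energy of this state is
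\[
f(Y)=\E\,\Phi(X_Y),\qquad X_Y=\{x_z:z\in Y\},
\]
where the $x_z$ are independent random points distributed according to the packets.

Now let $Y_t$ contain each site independently with probability $t$. A set of $k$ sites lies in $Y_t$ with probability $t^k$. Therefore the mean potential energy per particle is a polynomial:
\begin{equation}
\label{eq:p}
p(t):=\frac{\E f(Y_t)}{nt}=\frac1n\sum_{k\ge2}W_k\,t^{k-1},\qquad W_k=\E\,\Phi_k(X_Z).
\end{equation}
This identity holds for any independent points $x_z$, provided the expectations are finite.

\begin{description}
\item[Lemma 2 (Sampling):] Let $K<\infty$, $\kappa=(K-1)^2$ and $w=-W_2/n$. Suppose that $f(Y)\le\delta|Y|$ for all $Y$, where $0\le\delta<w/\kappa$. Then there is $t_*\in(0,1]$ such that $A:=-p(t_*)$ satisfies
\[
A\ge \frac w\kappa-\delta,\qquad t_*\ge\frac{A}{\kappa(A+\delta)} .
\]
\end{description}
\noindent\emph{Proof.} Let $t_*$ minimize $p$ on $[0,1]$. Then $p$ has degree at most $K-1$ and maps $[0,1]$ into $[-A,\delta]$. Markov's inequality states that a polynomial of degree at most $d$, mapping $[0,1]$ into an interval of length $I$, has derivative at most $d^2I$ in modulus there. Thus $|p'|\le\kappa(A+\delta)$. The two claims follow from $p'(0)=-w$ and $p(0)=0$. \qed

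\section{Repulsion Implied by Equilibrium and Bekenstein-Hawking Entropy}
\label{sec:entropy}

We first remove the restriction to pair potentials from the Dobrushin argument.

\begin{description}
\item[Theorem 1 (Existence of repulsion):] If $K<\infty$ and Condition~E holds, then $\sup_X\Phi(X)/|X|=+\infty$.
\end{description}
\noindent\emph{Proof.} Suppose that $\Phi(X)\le\delta|X|$ for all $X$, with $\delta\ge0$. Then $\phi$ is also locally bounded above away from collisions, and the pair term is at most $2\delta$. Choose $r_0$ such that the pair term is at most $-m^2/2r$ at distances $r\ge r_0$.

Use the sites of $a\mathbb{Z}^3$ whose cubes of side $a/2$ lie in $\Lambda_R$. For small $a$, a fraction $O(r_0^3/R^3)$ of the pairs of cubes are closer than $r_0$. Every other pair contributes at most $-m^2/4R$ to $W_2$. We can therefore fix $R$ so large that $w\ge cn$ as $a\to0$, with $c>0$.

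By Lemma~2, some nonempty $Y$ has $f(Y)\le-(cn/\kappa-\delta)|Y|$. The kinetic energy is $O(n^{2/3})$ per particle. Hence $E_1(R,|Y|)+(m-\mu)|Y|\to-\infty$ as $a\to0$, and $\Xi=\infty$ for all $\beta$ and $\mu$. \qed

\medskip
The Bekenstein-Hawking entropy determines both a distance and a strength for the repulsion.

\begin{description}
\item[Theorem 2 (Entropy scale):] \mbox{}

(i) Let $K<\infty$ and let Condition~S hold. For every sufficiently large $R$ there is $X\subset\Lambda_R$ with
\begin{equation}
\label{eq:scale}
s(X)\ge\frac12\Bigl[\frac{R\ln R}{(K-1)^2}\Bigr]^{1/3},\qquad
\frac{\Phi(X)}{|X|}>\frac{m^2R}{25\ln R}.
\end{equation}
In particular $K\ge3$.

(ii) There are a potential of order~3 obeying Condition~S and a constant $C_1$ such that, for $R\ge3$, no $X\subset\Lambda_R$ with $s(X)\ge C_1(R\ln R)^{1/3}$ is repulsive.
\end{description}
\noindent\emph{Proof of (i).} Denote the right-hand sides in (\ref{eq:scale}) by $s$ and $\delta$. Suppose that, for arbitrarily large $R$, every $X\subset\Lambda_R$ with $s(X)\ge s$ has $\Phi(X)\le\delta|X|$.

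Use the sites of $2s\mathbb{Z}^3$ whose cubes of side $s$ lie in $\Lambda_R$. Different cubes are at least $s$ apart, and
\[
n=(1+o(1))\,\frac{4\pi}{3}\,\frac{\kappa R^2}{\ln R}.
\]
Inside each cube place $q=\lfloor s\rfloor^3$ disjoint packets of unit size. Note that $\ln q=(1+o(1))\ln R$. Let $x_z$ be distributed according to the average of these $q$ densities.

All distances lie between $s$ and $2R$, so
\[
w\ge(1-o(1))\frac{m^2n}{4R}=(1-o(1))\frac{25\pi}{3}\kappa\delta\ge25\kappa\delta .
\]
Lemma~2 gives $A\ge24\delta$ and $t_*\ge0.96/\kappa$.

Choose a trial state at random by drawing $Y_{t_*}$ and then one of the $q$ packets at each occupied site, uniformly and independently. Let $\mathcal{E}$ be the energy of this state, including rest mass. Since $\delta\to\infty$,
\[
\E\,\mathcal{E}=nt_*\,(m+\tau/m-A)\le-1
\]
for large $R$. The Newtonian limit gives $|\phi|\le1$ on these configurations, so $|\mathcal{E}|\le Cn^K$. Consequently $\mathcal{E}<0$ has probability at least $1/(Cn^K)$.

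By Chernoff's bound, $|Y_{t_*}|<0.9\,nt_*$ has probability at most $e^{-nt_*/200}$. Each individual state with at least $0.9\,nt_*$ particles has probability at most $q^{-0.9nt_*}$. Hence at least $q^{0.9nt_*}/(2Cn^K)$ trial states have negative energy.

Distinct trial states with the same particle number have disjoint supports, so $H_N$ is diagonal on their span. The min-max principle gives
\[
\ln\Omega(R;0)\ge(1-o(1))\times0.9\times0.96\times\frac{4\pi}{3}R^2=(1.152-o(1))\,\pi R^2 .
\]
This contradicts Condition~S and proves (\ref{eq:scale}). If $K=2$, then $\Phi\le0$ at large separation, so (\ref{eq:scale}) is impossible. \qed

\medskip
\noindent\emph{Proof of (ii).} Put $\varrho=r+3$, $v(r)=m^2/\varrho$ and $y(r)=(\varrho^{-3}\ln\varrho)^{1/2}$. Define
\[
\Phi=\sum_i\Bigl(-\frac12U_i+6m^2G_i^2\Bigr),\qquad
U_i=\sum_{l\ne i}v(r_{il}),\qquad G_i=\sum_{l\ne i}y(r_{il}).
\]
This potential has order~3 and the Newtonian limit.

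We first check Condition~S. The function $y$ decreases and $v/y$ increases. Set $\varrho_R=2R+3$ and $b=m^2(\varrho_R/\ln\varrho_R)^{1/2}$. In $\Lambda_R$ we have $U_i\le bG_i$ and $G_i\ge(N-1)y(2R)$. So the $i$-th term of $\Phi$ is at least $-b^2/96m^2$, and it is nonnegative when
\[
N\ge N_R:=1+\frac{\varrho_R^2}{12\ln\varrho_R}.
\]

For large $R$, states with $N\ge N_R$ have energy above $R/2$. For $N<N_R$, the levels below $R/2$ are no more numerous than the free levels below $R/2+N_Rb^2/96m^2\le R^3$. There are $O(R^{15/2})\le R^8$ one-particle levels below $R^3$. Thus
\[
\ln\Omega(R;R/2)\le\ln(N_R+1)+8N_R\ln R=(8/3+o(1))R^2<\pi R^2 .
\]

Next we exclude repulsion. For $r\ge3$ we have $-rv'\ge v/2$ and $-ry'\le3y/2$. Hence, if $s(X)\ge3$,
\[
\frac{d}{d\lambda}\Phi(\lambda X)\Big|_{\lambda=1}\ge\sum_i\Bigl(\frac14U_i-18m^2G_i^2\Bigr).
\]
Packing disjoint balls of radius $s(X)/2$ gives $\sum_{l\ne i} r_{il}^{-2}\le CR/s(X)^3$. By the Cauchy-Schwarz inequality,
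\[
m^2G_i^2\le U_i\sum_{l\ne i}\frac{\ln(r_{il}+3)}{(r_{il}+3)^2}\le C'U_i\,\frac{R\ln R}{s(X)^3}.
\]
So the derivative is nonnegative when $s(X)\ge C_1(R\ln R)^{1/3}$ with $C_1$ large. This hypothesis is preserved under $(X,R)\mapsto(\lambda X,\lambda R)$ for $\lambda\ge1$. Therefore $\Phi(\lambda X)$ is nondecreasing on $\lambda\ge1$. \qed

\section{Repulsion Implied by Stability}
\label{sec:stab}

Under Condition~B the thresholds can be found exactly. For finite $K$ define
\[
j=\lfloor(K-1)/2\rfloor,\qquad L_K=2j(j+1).
\]

\begin{description}
\item[Theorem 3 (Compactness threshold):] \mbox{}

(i) Let $K<\infty$ and let Condition~B hold. Then $K\ge3$. For every $L>L_K$ there is $\epsilon>0$, depending only on $K$ and $L$, such that there are configurations of arbitrarily large separation with
\begin{equation}
\label{eq:rep}
D(X)\le L\pB,\qquad \Gamma(X)>\epsilon\,\pB|X| .
\end{equation}

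(ii) For every $K\ge3$ and $\pB>0$ there is a potential of order at most $K$, with $\Phi(X)\ge-\pB|X|$, for which no $X$ with $D(X)\le L_K\pB$ is repulsive.
\end{description}

For infinite order, we measure the many-body terms against powers of the Newtonian depth.
\begin{description}
\item[Condition G$(C,\gamma)$:] There is $r_1$ such that, for all $k\ge1$ and all $X$ with $s(X)\ge r_1$,
\[
|\Phi_{k+1}(X)|\le C\pB|X|\,\frac{(\gamma D(X)/\pB)^k}{(k!)^2}.
\]
\item[Theorem 4 (Growth threshold):] \mbox{}

(i) Let Conditions B and G$(C,\gamma)$ hold with $\gamma<2$. There are $L<\infty$ and $\epsilon>0$, depending only on $C$ and $\gamma$, such that (\ref{eq:rep}) holds for configurations of arbitrarily large separation.

(ii) For every $\pB>0$ there is a smooth potential with $\Phi(X)\ge-\pB|X|$ which obeys G$(1,2)$ and has no repulsive configuration at all.
\end{description}

Both theorems are reduced to problems in one variable by the next lemma. The many-body terms need not be homogeneous functions of the distances. We overcome this by averaging over the logarithm of the size of a spherical shell.

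\begin{description}
\item[Lemma 3 (Shell profile):] Assume Condition~B, and either $K<\infty$ or G$(C,\gamma)$. Let $L>0$ and $0<\epsilon\le1$. Suppose that $\Gamma(X)\le\epsilon\pB|X|$ whenever $D(X)\le L\pB$ and $s(X)$ is sufficiently large. Then there is an entire function $h(u)=\sum_{k\ge1}b_ku^k$, with real coefficients, such that
\begin{equation}
\label{eq:h}
b_1\le-\tfrac12,\qquad h\ge-1\ \text{on }[0,\infty),\qquad h(u)\le h(u')+\epsilon\ \text{ for }0\le u'\le u\le L .
\end{equation}
In the first case $h$ is a polynomial of degree at most $K-1$. In the second case $|b_k|\le C\gamma^k/(k!)^2$.
\end{description}
\noindent\emph{Proof. Step 1: the shell.} Fix $0<\eta<1/10$ and put $\theta=(1+\eta)/(1-2\eta)<2$. Let
\[
Z=a\mathbb{Z}^3\cap\{1\le|x|\le1+\eta\},
\]
with cubes of side $\eta a$. We let $a\to0$, so that $n\asymp a^{-3}\to\infty$. The ratio $|x_z-x_{z'}|/|z-z'|$ always lies in $[1-2\eta,1+2\eta]$.

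By Newton's theorem, the mean of $|z-x|^{-1}$ over $x$ in the shell lies in $[(1+\eta)^{-1},1]$. The functions $|x|^{-1}$ and $|x|^{-2}$ are locally integrable. Comparing sums with integrals gives, uniformly in $z\in Z$,
\begin{equation}
\label{eq:sums}
\frac1{1+\eta}-o(1)\le\frac1n\sum_{z'\ne z}\frac1{|z-z'|}\le1+o(1),\qquad
\frac1n\sum_{z'\ne z}\frac1{|z-z'|^2}=O(1).
\end{equation}

\noindent\emph{Step 2: the rescaled polynomial.} Put $\rho=m^2n/\pB$ and $\ell=\ln n$. Dilate the sites and packets by a factor $R\in[\rho/\ell^2,\rho/\sqrt\ell\,]$. All estimates below are uniform in this range.

The separations and packet widths are at least of order $n^{2/3}/\ell^2$. They tend to infinity, and the kinetic energy per particle tends to zero. Let $p_R$ be the polynomial (\ref{eq:p}) for the dilated packets, and define
\[
h_R(u)=\pB^{-1}\,p_R(uR/\rho).
\]
For fixed $u\ge0$, the probability $t=uR/\rho$ lies in $[0,1]$ when $n$ is large. The Newtonian limit with (\ref{eq:sums}), and Condition~B applied to the trial states, give respectively
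\begin{equation}
\label{eq:two}
h_R'(0)=\frac{R\,W_2}{m^2n^2}\le-\frac1{2\theta}+o(1),\qquad h_R(u)\ge-1-o(1).
\end{equation}

By (\ref{eq:sums}) we also have $D(RX_Z)\le\theta\pB\rho/R\le\theta\pB\ell^2$. It follows that $|\Phi(RX_Y)|$ is bounded by a fixed power of $n$, for every $Y\subset Z$. For finite $K$ this holds because $|\phi|\le1$ at large separation. Under G it holds because $\sum_kx^k/(k!)^2\le e^{2\sqrt x}$.

\noindent\emph{Step 3: comparison of two sizes.} Fix $u\in(0,L/\theta]$ and $\lambda>1$. Take $R\in[\rho/\ell^2,\rho/\ell]$ and $t=uR/\rho\ge u/\ell^2$. For large $n$, the size $\lambda R$ is still in the range of Step~2.

By Hoeffding's inequality and (\ref{eq:sums}), outside an event of probability at most $n\exp(-cn/\ell^4)$,
\[
\sum_{z'\in Y_t\setminus\{z\}}\frac1{|z-z'|}\le(1+\eta)\,tn\qquad\text{for all }z\in Z .
\]
When this holds, $X=RX_{Y_t}$ has $D(X)\le\theta m^2tn/R=\theta u\pB\le L\pB$. The hypothesis then gives
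\[
\Phi(X)\le\epsilon\pB|X|,\qquad\Phi(X)\le\Phi(\lambda X)+\epsilon\pB|X| .
\]
The exceptional event is negligible, by the power bound of Step~2. Taking expectations and dividing by $nt\pB$ gives
\begin{equation}
\label{eq:comp}
h_R(u)\le\epsilon+o(1),\qquad h_R(u)\le h_{\lambda R}(u/\lambda)+\epsilon+o(1).
\end{equation}
The first inequality does not involve $\lambda$, and holds on the whole range of Step~2.

\noindent\emph{Step 4: the limit.} The coefficients of $h_R$ are uniformly bounded. For finite $K$, apply (\ref{eq:two}) and the first inequality of (\ref{eq:comp}) at $K$ fixed points of $(0,L/2]$, and interpolate. The resulting bound depends only on $K$ and $L$. Under G, the coefficient of $u^k$ is $W_{k+1}(R/\rho)^k/(n\pB)$, whose modulus is at most $C(\theta\gamma)^k/(k!)^2$.

Define
\[
\bar h(u)=\frac1{\ln\ell}\int_{\rho/\ell^2}^{\rho/\ell}h_R(u)\,\frac{dR}{R}.
\]
Replacing $h_R$ by $h_{\lambda R}$ changes this average by $O(1/\ln\ell)$. Hence (\ref{eq:comp}) gives $\bar h(u)\le\bar h(u/\lambda)+\epsilon+o(1)$.

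Let $a\to0$ and then $\eta\to0$, along subsequences on which all coefficients converge. The coefficient bounds make the convergence locally uniform. The limit satisfies (\ref{eq:h}) and has the stated degree or growth. \qed

\medskip
\noindent\emph{Proof of Theorem 3 (i).} The estimates (\ref{eq:two}) use no hypothesis on $\Gamma$. For $K=2$ the function $h_R$ is linear, and they contradict each other at large $u$. So $K\ge3$ and $j\ge1$.

Suppose that no $\epsilon$ works for a given $L$. Lemma~3 provides polynomials obeying (\ref{eq:h}) with $\epsilon\to0$. They are bounded by~1 on $[0,L]$, so a subsequence converges. The limit $h$ has degree at most $K-1$, and $g=-h'$ satisfies
\[
g(0)\ge\tfrac12,\qquad g\ge0\ \text{on }[0,L],\qquad\int_0^Lg\le1 .
\]
Moreover $\deg g\le K-2\le2j$. The coefficient $\alpha$ of $u^{2j}$ in $g$ is nonpositive, because $h$ is bounded below on $[0,\infty)$.

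We use Lobatto's quadrature rule~\cite[25.4.32]{as}. Its nodes are $0=u_0<\dots<u_j=L$, where the interior nodes are the zeros of $P_j'(1-2u/L)$ and $P_j$ is the Legendre polynomial. Its weights $\omega_i$ are positive, with $\omega_0=L/(j(j+1))$. The rule is exact up to degree $2j-1$.

The monic polynomial $Q(u)=u(u-L)\prod_{0<i<j}(u-u_i)^2$ has degree $2j$. It vanishes at the nodes and is nonpositive on $[0,L]$. Applying the rule to $g-\alpha Q$ gives
\[
1\ge\int_0^Lg=\alpha\int_0^LQ+\sum_i\omega_i\,g(u_i)\ge\frac{L}{2j(j+1)} .
\]
Thus $L\le L_K$, which proves (i). \qed

\medskip
\noindent\emph{Proof of Theorem 3 (ii).} Define
\[
g(u)=\frac12\Bigl(1-\frac u{L_K}\Bigr)\Bigl[\frac{P_j'(1-2u/L_K)}{P_j'(1)}\Bigr]^2,\qquad h(u)=-\int_0^ug .
\]
The polynomial $g$ has degree $2j-1$. It vanishes at every Lobatto node of $[0,L_K]$ except~$0$, so $\int_0^{L_K}g=\omega_0/2=1$. Therefore $h$ decreases from $0$ to $-1$ on $[0,L_K]$, and increases afterwards. Put
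\begin{equation}
\label{eq:model}
\Phi(X)=\pB\sum_ih(U_i/\pB),\qquad U_i=\sum_{l\ne i}v(r_{il}),
\end{equation}
with $v(r)=m^2/r$.

This potential has order $2j+1\le K$ and is at least $-\pB|X|$. It has the Newtonian limit because $h'(0)=-1/2$. If $D(X)\le L_K\pB$, dilation decreases each $U_i/\pB$ within $[0,L_K]$, and so cannot decrease $\Phi$. \qed

\medskip
\noindent\emph{Proof of Theorem 4 (i).} Suppose that no pair $(L,\epsilon)$ works. Apply Lemma~3 with $L\to\infty$ and $\epsilon\to0$, and pass to a subsequence. We obtain an entire function $h$ with $|b_k|\le C\gamma^k/(k!)^2$, for which $g=-h'$ satisfies
\[
g(0)\ge\tfrac12,\qquad g\ge0\ \text{on }[0,\infty),\qquad\int_0^\infty g\le1 .
\]

Define $F(x)=g(x_1^2+x_2^2)$ on $\mathbb{R}^2$. Then $F\ge0$ and $\int F\le\pi$. The coefficient bound gives $|F(z)|\le C\gamma\,e^{2\sqrt\gamma|z|}$ on $\mathbb{C}^2$. By the Paley-Wiener theorem~\cite[Ch.~3]{nik}, the transform $\widehat F(\xi)=\int Fe^{-i\xi\cdot x}dx$ vanishes outside the disc of radius $2\sqrt\gamma$. It is also continuous and positive definite.

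The solution of Tur\'an's problem~\cite{gorb,kr} states that a continuous positive definite function $\chi$, supported in a centred ball $\mathcal{B}\subset\mathbb{R}^d$, satisfies $\int\chi\le2^{-d}|\mathcal{B}|\,\chi(0)$. Hence
\[
\frac12\le F(0)=\frac1{4\pi^2}\int\widehat F\le\frac1{4\pi^2}\cdot\frac{4\pi\gamma}{4}\cdot\pi=\frac\gamma4 .
\]
This contradicts $\gamma<2$. \qed

\medskip
\noindent\emph{Proof of Theorem 4 (ii).} In (\ref{eq:model}) take $v(r)=m^2(1+r^2)^{-1/2}$ and
\[
h(u)=J_0(\sqrt{2u})^2+J_1(\sqrt{2u})^2-1 .
\]
Then $h'(u)=-J_1(\sqrt{2u})^2/u\le0$, with $h'(0)=-1/2$, and $h$ decreases from $0$ to $-1$. So $\Phi\ge-\pB|X|$, and $\Phi$ is nondecreasing in every $r_{il}$. In particular no configuration is repulsive.

It remains to bound the many-body terms. Neumann's formula $J_\nu(x)^2=\pi^{-1}\int_0^\pi J_0(2x\sin\varphi)\cos2\nu\varphi\,d\varphi$, valid for integer $\nu$~\cite{watson}, gives
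\[
h(u)+1=\frac2\pi\int_0^\pi J_0(\sqrt{8u}\,\sin\varphi)\cos^2\varphi\,d\varphi .
\]
The $k$-th derivative of $J_0(c\sqrt u)$ is $(-c^2/4)^k(2/x)^kJ_k(x)$, where $x=c\sqrt u$. Since $|J_k(x)|\le(x/2)^k/k!$, we obtain $|h^{(k)}|\le2^k/k!$ on $[0,\infty)$ for $k\ge1$.

Put $u_{il}=v(r_{il})/\pB$. By inclusion-exclusion, the term of (\ref{eq:model}) with centre $i$ and a set $T$ of $k$ partners is
\[
\pB\int_{\prod_{l\in T}[0,u_{il}]}h^{(k)}(\sigma_1+\dots+\sigma_k)\,d\sigma .
\]
Its modulus is at most $\pB(2^k/k!)\prod_{l\in T}u_{il}$. The sum of these products over $T$ is at most $(D(X)/\pB)^k/k!$. This proves G$(1,2)$. The same bound, together with $h'(0)=-1/2$, gives the Newtonian limit. \qed

\section{Static Energy of General Relativity}
\label{sec:bl}

Attraction without collapse also occurs in a potential taken from general relativity. The mechanism is the screening of mass by binding energy, known since Arnowitt, Deser and Misner~\cite{adm}.

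The time-symmetric data of Brill and Lindquist~\cite{bl} have conformal factor $1+\sum_ia_i/(2|x-x_i|)$ and total mass $M=\sum_ia_i$. Requiring every bare mass to equal $m$ gives
\begin{equation}
\label{eq:bl}
a_i\Bigl(1+\sum_{l\ne i}\frac{a_l}{2r_{il}}\Bigr)=m,\qquad
\Phi_{BL}:=M-m|X|=-\sum_{i<l}\frac{a_ia_l}{r_{il}} .
\end{equation}

\begin{description}
\item[Proposition (Brill-Lindquist potential):] Equation (\ref{eq:bl}) has a unique positive solution. The potential $\Phi_{BL}$ has the Newtonian limit, obeys Conditions E, S and B, and has no repulsive configuration.
\end{description}
\noindent\emph{Proof.} We use the convex functional familiar from matrix scaling,
\[
\mathcal{F}(y,\sigma)=\sum_i(e^{y_i}-my_i)+\sum_{i<l}\frac{e^{y_i+y_l-\sigma}}{2r_{il}} .
\]
It is coercive in $y$, with positive definite Hessian in $y$. Its critical point equations are (\ref{eq:bl}) for the configuration $e^\sigma X$, with $a_i=e^{y_i}$. This gives existence, uniqueness and smooth dependence on $\sigma$.

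Since $\mathcal{F}$ is jointly convex in $(y,\sigma)$, the function $\min_y\mathcal{F}$ is convex in $\sigma$. Its derivative is $\Phi_{BL}(e^\sigma X)/2$, which is therefore nondecreasing. So no configuration is repulsive.

We have $a_i\le m$, and $a_i\to m$ as $s(X)\to\infty$ at fixed $|X|$. This gives the Newtonian limit. Finally $M>0$, so Lemma~1 applies. \qed

\medskip
For this potential the thermodynamic limit of the Boltzmann entropy exists as well. Summing (\ref{eq:bl}) over particles in $\Lambda_R$ gives $M(M-m)\le4RNm$. At fixed density, therefore,
\[
0\le\Phi_{BL}+Nm=O(R^2)=o(|\Lambda_R|)
\]
uniformly in the configuration. By the min-max principle, the entropy density equals that of the ideal gas with the energy shifted by $Nm$, at all energy densities above that of the ground state. The same holds for the potential of Theorem~4\,(ii) with $\pB=m$, because there $U_i\to\infty$ uniformly.

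\section{Conclusion and Discussion}

We restore $G$ and $c$, and write $\ell_P$ for the Planck length.

\begin{description}
\item[Implication of the theorems:] For interactions of finite order, repulsion is necessary, and it must act far above the Planck length.

The Bekenstein-Hawking entropy requires repulsion, in a region of radius $R$, at particle separations of order $[\ell_P^2R\ln(R/\ell_P)]^{1/3}$.

Positivity of the energy requires dilute clusters whose expansion releases a fixed fraction of their rest energy. For a thin uniform shell of rest mass $M$ and radius $R$, the depth is $D=GMm/R$. The optimal threshold $D=L_Kmc^2$ then corresponds to
\[
R=\frac{r_s}{K^2-1}\quad(K\text{ odd}),\qquad R=\frac{r_s}{K(K-2)}\quad(K\text{ even}),\qquad r_s=\frac{2GM}{c^2}.
\]
For infinite order, stability forces repulsion when $\gamma<2$, and does not force it when $\gamma\ge2$.
\end{description}

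The pair potentials of ref.~\cite{saida13} cannot satisfy Condition~S or~B once they have a Newtonian tail, whatever their core. The same is true of every potential obeying Condition~A of that paper, which asks each term to be nonpositive at large separation. For such a potential, $\Phi\le\Phi_2$ on all the trial states used for Theorems~2 and~3.

Ref.~\cite{saida13} finally expresses repulsion as the inequality $R_{\mu\nu}u^\mu u^\nu<0$. Its Newtonian form is $\nabla_y^2\Phi(X\cup\{y\})<0$, and this can now be derived. Let $K<\infty$ and let Condition~E hold. Assume that $\Phi$ is $C^2$, including at collisions, and that $\Phi(X\cup\{y\})\to\Phi(X)$ as $|y|\to\infty$. If the inequality held nowhere, the maximum principle would give $\Phi(X\cup\{y\})\le\Phi(X)$. Induction would then give $\Phi\le0$, contrary to Theorem~1.

Neither smoothness nor finite order can be dropped from this statement. For $K=3$, the potential of Theorem~3\,(ii) has $h=-u/2+u^2/16$. This function is convex and each $U_i$ is harmonic, so $\Phi$ is subharmonic in each particle away from collisions. For infinite order, take $h=e^{-u/2}-1$ and $v=m^2(1+r^2)^{-1/2}$ in (\ref{eq:model}). Here $h'<0<h''$ and $\nabla^2v<0$, so $\Phi$ is smooth and subharmonic everywhere. With $\pB=m$, both examples obey Conditions E, S and B.

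Our theorems concern Hamiltonians with a potential on flat space, which is the setting of the statistical-mechanical argument in refs.~\cite{saida13,saida11}. They are not statements about a covariant quantum theory of gravity. In particular, Sec.~\ref{sec:bl} takes only the static energy from general relativity. The constants in Theorem~2 are not claimed to be optimal, whereas $L_K$ and $\gamma=2$ are. Within this setting, a stable interaction that is nowhere repulsive must contain many-body terms of all orders, and these terms cannot obey Condition~G with $\gamma<2$.

\end{document}
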